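\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}

\title{Extending Fractional Precolorings of Nearly Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $g(k,d)$ be the least $\eps$ such that, in every fractionally
$k$-colorable graph, each fractional $(k+\eps)$-precoloring of vertices
at pairwise distance at least $d$ extends to the whole graph. This
function is known for $k=2$ and for $k\geq 3$. For $d\geq4$ and
$2<k<2+1/(\lfloor d/2\rfloor-1)$, van den Heuvel, Kr\'al', Kupec, Sereni,
and Volec gave an upper bound and conjectured it to be tight. We decide
this conjecture for every distance: it is true for $d=4,6,8$ and false
for all other $d$. Only the case $d=4$ was known. In particular,
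$g(k,6)$ is now determined for all $k$. The lower bounds come from a new
isoperimetric inequality for independent sets in Kneser graphs, and the
improved upper bounds come from colors assigned by majority vote.
\end{abstract}

\section{Introduction}
A coloring of a few widely separated vertices can often be completed at
little cost. Albertson \cite{alb} proved that in a $k$-colorable graph,
every $(k+1)$-coloring of vertices at pairwise distance at least $4$
extends to a $(k+1)$-coloring of the graph. Albertson and West \cite{aw}
studied the same question for circular colorings. This paper concerns
fractional colorings.

All graphs are finite. A {\it fractional $k$-coloring} gives each vertex
a subset of $[0,k)$ of measure one so that adjacent vertices get disjoint
sets. A {\it fractional $k$-precoloring} gives such sets to some of the
vertices. For a rational $k\geq2$ and an integer $d\geq3$, let $g(k,d)$ be
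the least $\eps\geq0$ with the following property: in every fractionally
$k$-colorable graph, every fractional $(k+\eps)$-precoloring of vertices
at pairwise distance at least $d$ extends to a fractional
$(k+\eps)$-coloring. Kr\'al', Krnc, Kupec, Lu\v{z}ar, and Volec
\cite{kkklv} showed that this property holds precisely for
$\eps\geq g(k,d)$. They determined $g(k,d)$ when $d=3$, when $k=2$, and
when $k\geq3$.

The interval $2<k<3$ was studied by van den Heuvel, Kr\'al', Kupec,
Sereni, and Volec \cite{hkksv}. They found $g(k,4)$ for $2<k<3$ and
$g(k,6)$ for $\frac52\leq k<3$, and discovered that $g$ is discontinuous
in $k$. They also proved an upper bound for every distance. To state it,
we use the following notation, which is kept throughout the paper:
$$r=k-1,\qquad \delta=k-2,\qquad K=k+\eps,\qquad m=\lfloor d/2\rfloor.$$
For $d\geq4$, let $g_0(k,d)$ be the positive solution $\eps$ of
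\begin{equation}\label{eq:g0}
\begin{array}{rcll}
\eps(1+r+r^2+\cdots+r^{m-1})&=&1&\mbox{if $d$ is odd,}\\[1mm]
\eps K(r+r^3+\cdots+r^{m-2})&=&1&\mbox{if }d\equiv2\pmod4,\\[1mm]
\eps K(1+r^2+\cdots+r^{m-2})&=&1+\eps&\mbox{if }d\equiv0\pmod4.
\end{array}
\end{equation}
They showed $g(k,d)\leq g_0(k,d)$ for $2<k<2+\frac1{m-1}$, and expected
this bound to be tight.

\medskip
{\bf Conjecture \cite{hkksv}:} Let $d\geq4$. For every rational $k$ with
$2<k<2+\frac1{m-1}$, we have
$$g(k,d)=g_0(k,d).$$

Their formula for $g(k,4)$ confirms the case $d=4$. We settle the
conjecture for all remaining distances.

\begin{theorem}\label{main}
The conjecture holds for a distance $d\geq4$ if and only if
$d\in\{4,6,8\}$.
\end{theorem}

Theorem \ref{main} follows from the next, more precise, statement.

\begin{theorem}\label{submain}
Let $k$ be rational.
\begin{enumerate}
\item If $2<k<\frac52$, then
$g(k,6)=\frac12\Bigl(\sqrt{k^2+\frac4{k-1}}-k\Bigr)$.
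\item If $2<k<\frac73$, then $g(k,8)$ is the positive root of
$(k^2-2k+2)\,\eps(k+\eps)=1+\eps$.
\item If $d\in\{5,7\}$ or $d\geq9$, then there is a $\delta_d>0$ such
that $g(k,d)<g_0(k,d)$ whenever $2<k<2+\delta_d$. For instance,
$g(k,5)<\frac1k$ whenever $2<k\leq2.07$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark:} Part 1 and the results of \cite{hkksv,kkklv}
together determine $g(k,6)$ for every $k$. We do not know the exact value
of $g(k,d)$ in part 3. The paper \cite{hkksv} also has a separate upper
bound for $d=7$ and $\frac52\leq k<3$, whose tightness we do not address.

\medskip
We divide the proof of Theorem \ref{submain} into two lemmas.

\begin{lemma}\label{lower}
If $d\in\{6,8\}$ and $2<k<2+\frac1{m-1}$, then $g(k,d)\geq g_0(k,d)$.
\end{lemma}

\begin{lemma}\label{upper}
If $d\in\{5,7\}$ or $d\geq9$, and $\delta>0$ is small enough in terms of
$d$, then $g(k,d)<g_0(k,d)$. For $d=5$ it suffices that $\delta\leq0.07$.
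\end{lemma}

Together with the upper bound of \cite{hkksv}, they give Theorem
\ref{submain}. The coloring in Lemma \ref{upper} is the layered coloring
of \cite{hkksv} with a new kind of color added. For Lemma \ref{lower} we
attach many precolored vertices to a Kneser graph and average over the
colors, following \cite{hkksv}. For $d=4$, that argument needs only the
size of the neighborhood of an independent set. For $d=6$ and $d=8$, we
must also control how the neighborhood is spread. The inequality we need
mixes vertex and edge boundaries, and so resembles the inequality of Kahn
and Park \cite{kp} for the Hamming cube. We prove it by Katona's circle
method \cite{kat} and a rotation argument in the spirit of the cycle lemma
of Dvoretzky and Motzkin \cite{dm}.

Section 2 contains the proof of Lemma \ref{upper}. In section 3, we state
the inequality for Kneser graphs and derive Lemma \ref{lower} from it.
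The inequality is proved in section 4.

\section{Proof of Lemma \ref{upper}}

Let $0<\delta<\frac1{m-1}$. Let $G$ have a fractional $k$-coloring $c_0$,
and let $W$ be a set of vertices at pairwise distance at least $d$. Each
$w\in W$ is precolored by a set $C_w\subset[0,K)$. We call the elements of
$[0,K)$ {\it colors} and the elements of $[0,k)$ {\it points}. In this
section $|\cdot|$ denotes measure.

Put $t=\lceil d/2\rceil-1$. Thus $t=m$ if $d$ is odd and $t=m-1$ if $d$ is
even. A vertex at distance $j\leq t$ from some $w\in W$ has {\it level}
$j$; this $w$ is unique. All other vertices are {\it outer}.

The $c_0$-sets of two vertices with a common neighbor lie in one set of
measure $1+\delta$, so each misses at most $\delta$ of the other. By
induction, if a walk of length $j$ joins vertices with $c_0$-sets $X$ and
$Y$, then
\begin{equation}\label{eq:walk}
|X\setminus Y|\leq\frac{j\delta}2\quad(j\mbox{ even}),\qquad
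|X\cap Y|\leq\frac{(j-1)\delta}2\quad(j\mbox{ odd}).
\end{equation}
In particular, two vertices at the same distance $j\leq m-1$ from $w$ are
not adjacent. Otherwise a closed walk of length $2j+1$ would give
$1\leq j\delta$.

We give each color a {\it rule}, which accepts some of the sets
$Y\subset[0,k)$. There are three kinds of rules.
\begin{itemize}
\item An {\it empty} rule accepts no set.
\item A {\it point} rule has one point, and accepts the sets containing it.
\item A {\it majority} rule has three points, and accepts the sets
containing at least two of them.
\end{itemize}
No rule accepts two disjoint sets. If the three points are independent and
uniform, then a majority rule accepts a given set of measure one with
probability
$$\frac3{k^2}-\frac2{k^3}=\frac1k-\beta,\qquad\mbox{where }
\beta=\frac{r\delta}{k^3}.$$

Let $\alpha\geq0$ be small. The majority colors have total measure
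$\alpha K$. If $d$ is odd, all other colors are point colors. If $d$ is
even, the point and majority colors together have measure
$k+\alpha Kk\beta$, and the rest are empty. The points of the rules are
distributed independently and uniformly. The finitely many sets $C_w$ cut
$[0,K)$ into finitely many cells, and we assign the rules so that they have
the same distribution on every cell. The colors accepting a given set of
measure one then have measure $K/k-\alpha K\beta>1$ if $d$ is odd, and
measure exactly $1$ if $d$ is even.

For each $w\in W$ separately, we will give every color a {\it stop}
$s\in\{0,1,\ldots,m\}$. If $d$ is even, only empty colors may have stop
$m$. We color $G$ as follows.
\begin{enumerate}
\item The vertex $w$ receives $C_w$. An outer vertex $v$ receives the
colors accepting $c_0(v)$.
\item A vertex $v$ of level $j\geq1$ around $w$ receives a color with stop
$s$ if $j>s$ and the color accepts $c_0(v)$, or if $j<s$ and $s-j$ is odd.
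As an exception, a vertex of level $1$ receives no color of $C_w$.
\end{enumerate}
Adjacent vertices receive disjoint sets. Indeed, the exception handles the
edges at $W$, and two adjacent vertices cannot both get a color by
acceptance. Suppose $v$ gets a color because $s-j$ is odd and positive.
Then $j\leq m-1$, so each neighbor of $v$ is at distance $j-1$ or $j+1$
from $w$. This distance is at most $s$ and has the parity of $s$. Hence a
neighbor of positive level does not get the color. If the neighbor is
outer, then $d$ is even and $s=m$, so the color is empty. It remains to
choose the stops so that each vertex gets measure at least one; any surplus
can be discarded.

\medskip\noindent{\bf Proof of Lemma \ref{upper}:}
Fix $w$ and let $X=c_0(w)$. Call a stop {\it suitable} for a color if it is
odd and the color is in $C_w$, or it is even and the color is not in $C_w$.
We choose the stops in the following way.
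\begin{itemize}
\item Empty colors have stop $m$.
\item For $2\leq s\leq t$, point colors of measure $x_s$ get stop $s$. They
are taken from the colors for which $s$ is suitable, so that their points
are uniformly distributed. The other point colors have stop $0$.
\item A majority color is {\it special} if it is not in $C_w$ and has all
three points in $X$, or it is in $C_w$ and has no point in $X$. Special
colors have stop $0$. Every other majority color gets the suitable stop in
$\{t-1,t\}$.
\end{itemize}

Put $\zeta=3(\lceil t/2\rceil\delta)^2$. By (\ref{eq:walk}), a vertex of
even level is accepted by at least a $(1-\zeta)$-fraction of the special
colors outside $C_w$. Likewise, a vertex of odd level is accepted by at
least a $(1-\zeta)$-fraction of the special colors in $C_w$.

We define a lower bound $y_j$ on the measure received by a vertex of level
$j$. First compute this measure as if the special colors also had the
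suitable stop $s\in\{t-1,t\}$; the result depends only on $j$. Then correct
the contribution of the special colors on the levels $j\leq s$: count a
$(1-\zeta)$-fraction of them if $j\geq2$ and $s-j$ is even, and none of
them otherwise. Let
$$\Phi=\sum_{j=1}^t r^{j-1}(y_j-1).$$

Changing the stop of a point color from $0$ to a suitable $s\leq t$ does
not affect $\Phi$. To see this, group the levels into pairs $(s,s-1)$,
$(s-2,s-3)$, and so on. On a pair $(j,j-1)$, the contribution per unit of
measure changes from $(r^{j-1}+r^{j-2})/k$ to $r^{j-2}$, and these are
equal. If $s$ is odd, then level $1$ is unpaired, but it does not receive
the color in either case.

Thus $\Phi=\Phi(\eps,\alpha)$ does not depend on the $x_s$. The number
$y_j$ involves only the $x_s$ with $s\geq j$, and $x_j$ has coefficient
$-1/k$. So we can solve successively for $x_t,\ldots,x_2$ to make
$y_t=\cdots=y_2=1$. Then $y_1=1+\Phi$. The precoloring therefore extends
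if $\Phi\geq0$ and the $x_s$ are {\it feasible}, meaning that they are
nonnegative and there are enough point colors to supply them.

First take $\alpha=0$ and $\eps=g_0(k,d)$; this gives the coloring of
\cite{hkksv}. We find
$$x_s=\eps kr^{m-1-s}=\eps(r^{m-s}+r^{m-s-1})\quad\mbox{for }2\leq s\leq m-1,$$
and $x_m=\eps$ if $d$ is odd.

\medskip\noindent{\bf Case 1:} $d$ is odd. Here
$k\Phi=\eps(1+r+\cdots+r^{m-1})-1=0$. The $x_s$ with $s$ of a given parity
sum to at most $\eps(1+r+\cdots+r^{m-2})<1$, while the available measure is
at least $1$.

\medskip\noindent{\bf Case 2:} $d$ is even. Let $Q$ be the sum of powers of
$r$ in (\ref{eq:g0}). Then $\Phi=\eps Q-1/K$ if $m$ is odd, and
$\Phi=\eps Q-(1+\eps)/K$ if $m$ is even. So $\Phi=0$. The $x_s$ with $s$ of
a given parity sum to at most $\eps kQ/r$ if $m$ is odd, and to at most
$\eps k(Q-1)$ if $m$ is even. Both numbers are less than $k/K$, while the
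available measure is at least $k/K$.

\medskip
All feasibility conditions hold strictly, so they persist near
$(\eps,\alpha)=(g_0,0)$. The function $\Phi$ is continuous, and it is
affine in $\alpha$. It now suffices to show that its slope in $\alpha$ is
positive at $\eps=g_0$. For then some $\alpha>0$ and some $\eps<g_0$,
depending only on $k$ and $d$, give $\Phi>0$ with feasible $x_s$.

Let $M$ be the measure of the colors for which $t-1$ is suitable. Thus
$M=1$ if $t$ is even and $M=K-1$ if $t$ is odd. The slope has three parts.
Below, the implied constants depend only on $d$.
\begin{enumerate}
\item Point colors are replaced by majority colors with the suitable stop
in $\{t-1,t\}$. Compared with point colors having the same stop, this
changes only level $t$, and only for stop $t-1$. The contribution is
$-r^{t-1}\beta M=-M\delta/8+O(\delta^2)$.
\item The correction for the special colors contributes
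$$\bigl(r(1-\zeta)-1\bigr)\Biggl(\frac{K-1}{k^3}
\sum_{\substack{2\leq j\leq t\\ j\text{ even}}}r^{j-2}
+\frac{r^3}{k^3}\sum_{\substack{3\leq j\leq t\\ j\text{ odd}}}r^{j-2}\Biggr).$$
\item If $d$ is even, empty colors of measure $\alpha Kk\beta$ are replaced
by point colors. A point color contributes $\frac12+O(\delta)$ on each
level. An empty color contributes $1,0,1,\ldots$ on the levels
$t,t-1,t-2,\ldots$. A color outside $C_w$ can be used on $t$ levels and a
color in $C_w$ on $t-1$ levels. Per unit of measure, the loss is
$\frac12+O(\delta)$ if this number of levels is odd, and $O(\delta)$
otherwise. The contribution is $-M\delta/8+O(\delta^2)$.
\end{enumerate}
Hence the slope equals
$$\frac\delta8\left((K-1)\left\lfloor\frac t2\right\rfloor
+\left\lfloor\frac{t-1}2\right\rfloor-cM\right)+O(\delta^2),$$
where $c=1$ for odd $d$ and $c=2$ for even $d$. Note that $M\leq K-1$. If
$d\geq7$ is odd, then $t\geq3$. If $d\geq10$ is even, then $t\geq4$. In
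both cases the expression in parentheses is at least $1$, so the slope is
positive for small $\delta$.

If $d=5$, then $t=2$, $M=1$, $\zeta=3\delta^2$, and
$K-1=r+\frac1k\geq\frac32$. The slope is exactly
$$\frac{\delta}{k^3}\Bigl((K-1)(1-3\delta-3\delta^2)-r^2\Bigr).$$
For $\delta\leq0.07$ this is positive, since $1.5\times0.775>1.07^2$.
\hfill$\square$

\section{The cases $d=6$ and $d=8$}

Write $\delta=b/a$, where $a$ and $b$ are even integers with $0<b<a$, and
put $n=2a+b$. The {\it Kneser graph} $H$ has the $a$-subsets of
$[n]=\{1,\ldots,n\}$ as vertices, and two of them are adjacent if they are
disjoint. It is fractionally $k$-colorable because $n/a=k$. We write
$x^+=\max\{x,0\}$, and we often use the identity $r^2=1+k\delta$.

Let $F$ be an independent set of $H$, and let $N(F)$ be the set of vertices
having a neighbor in $F$. For a vertex $Y$, let $h(Y)$ be the fraction of
its neighbors that lie in $N(F)$. Put
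$$\psi(Y)=\min\{1,\,r(1-h(Y))\},$$
and let $\bar\psi(Y)$ be the average of $\psi$ over the neighbors of $Y$.
With $Y$ chosen uniformly at random, define
$$f=\Pr(Y\in F),\qquad S=\Pr(Y\in N(F))-rf,\qquad
D=k\delta f-\E\min\{\delta,rh\}.$$
Since $H$ is regular, we have $\E h=rf+S$.

\begin{lemma}\label{key}
Every independent set $F$ of $H$ has the following properties.
\begin{enumerate}
\item We have $S\geq0$ and $D\leq S/k$.
\item If $k<\frac73$ and $0\leq\kappa\leq1$, then
$\kappa D+\E(\delta-r\bar\psi)^+\leq r^2S$.
\end{enumerate}
\end{lemma}

The inequality $S\geq0$ is the expansion bound used in \cite{hkksv}.
Equality holds everywhere in Lemma \ref{key} when $F$ is empty or consists
of all sets containing a fixed element. We defer the proof to section 4.

\medskip\noindent{\bf Proof of Lemma \ref{lower}:}
Let $\eps\in(0,1)$ be rational and put $\sigma=1/K$. We construct a
precolored graph which has an extension only if $\eps\geq g_0(k,d)$. This
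proves the lemma because $g_0(k,d)<1$.

As $K$ is rational, there is a finite family $\cal C$ of subsets of $[0,K)$
of measure one such that every color lies in exactly a $\sigma$-fraction of
them; take equally spaced cyclic intervals. Start with a copy of $H$. For
each $X\in V(H)$ and $C\in\cal C$, add a rooted tree whose vertices are the
walks $(X,Y_1,\ldots,Y_j)$ in $H$ with $0\leq j\leq m-1$. The children of
a walk are its extensions by one step, and its {\it label} is its last
vertex. Join each leaf to all the neighbors of its label in the copy of
$H$, and precolor the root by $C$. The labels give a homomorphism to $H$,
so the graph is fractionally $k$-colorable. The roots are at pairwise
distance at least $2m=d$.

Suppose the precoloring extends. For a color $x$, let $p_j(x)$ be the
fraction of all tree vertices of depth $j$ that receive $x$, and let
$F=F_x$ be the set of vertices of the copy of $H$ that receive $x$. Both
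$p_j(x)$ and $f=f(x)$ have integral $1$ over $[0,K)$. Note that a leaf with
label in $N(F)$ does not receive $x$. Note also that for each fixed $C$,
the label of a random tree vertex of a given depth is uniform on $V(H)$.

\medskip\noindent{\bf Case 1:} $d=6$. Consider a vertex of depth $1$ with
label $Y$. If it receives $x$, then none of its children does. In any case,
at most a $(1-h(Y))$-fraction of its children do. If $x\in C$, the vertex
itself does not receive $x$. Therefore
\begin{align*}
p_1+rp_2&\leq\sigma r\,\E(1-h)+(1-\sigma)\,\E\max\{1,r(1-h)\}\\
&=\sigma r(1-rf-S)+(1-\sigma)(r-k\delta f+D).
\end{align*}
By Lemma \ref{key} and $K-1<k$, we have $(1-\sigma)D\leq\sigma rS$. Hence
$p_1+rp_2\leq r-(r^2-1+\sigma)f$. Integrating over $x$, we get
$$1+r\leq Kr-r^2+1-\sigma=1+r+\eps r-\sigma.$$
So $\eps Kr\geq1$, that is, $\eps\geq g_0(k,6)$.

\medskip\noindent{\bf Case 2:} $d=8$. We estimate $p_1+rp_2+r^2p_3$.
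Consider a vertex of depth $2$ with label $Y$. Together with its children,
it contributes at most $\max\{r,r^2(1-h(Y))\}$. If its parent receives $x$,
the contribution is at most $r^2(1-h(Y))$. We have
$$\max\{r,r^2(1-h)\}=r^2-r\min\{\delta,rh\}=r^2(1-h)+r(1-\psi).$$
By the first equality, the average over the trees with $x\in C$ is at most
$r^2-rk\delta f+rD$. By the second, the average over the other trees is at
most
$$r^2\,\E(1-h)+\E\max\{1,r(1-\bar\psi)\}
=1+r^2-r^3f-r^2S+\E(\delta-r\bar\psi)^+.$$
Combine these with weights $\sigma$ and $1-\sigma$, and apply Lemma
\ref{key} with $\kappa=\frac{\sigma r}{1-\sigma}=\frac r{r+\eps}$. We obtain
$$p_1+rp_2+r^2p_3\leq1+r^2-\sigma-(r^3-\sigma r)f.$$
Integrating over $x$ gives $1+r+r^2\leq K(1+r^2)-1-r^3+\sigma r$. Since
$K=1+r+\eps$, this says $\eps(1+r^2)\geq1-\sigma r=(1+\eps)/K$. Thus
$\eps\geq g_0(k,8)$. \hfill$\square$

\section{Proof of Lemma \ref{key}}

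We need two classical results.

\begin{theorem}[Erd\H{o}s, Ko, and Rado \cite{ekr}]\label{ekr}
If $2w\leq b$, then a pairwise intersecting family of $w$-subsets of a
$b$-set contains at most a $\frac wb$-fraction of all $w$-subsets.
\end{theorem}

\begin{theorem}[Kruskal and Katona, in the form of Lov\'asz \cite{lov}]\label{kk}
If a family of $j$-sets has size $\binom yj$ for a real $y\geq j$, and
$i\leq j$, then at least $\binom yi$ sets of size $i$ are contained in its
members.
\end{theorem}

Call a subset of $[n]$ {\it full} if it contains a member of $F$. Two
disjoint sets cannot both be full. A vertex lies in $N(F)$ exactly when its
complement is full. Hence $h(Y)$ is the fraction of the $(a+b)$-sets
containing $Y$ that are full. Put $\eta=\frac b{a+b}=\frac\delta r$.

Arrange $[n]$ in a uniformly random order on the positions $\Z_n$. Let
$Y_z$ and $Z_z$ be the sets of $a$ and of $a+b$ consecutive elements
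starting at position $z$. Define
$$A=\{z: Y_z\mbox{ is full}\},\qquad B=\{z: Z_z\mbox{ is full}\}.$$
Then $\E|A|=nf$ and $\E|B|=n(rf+S)$. From now on $[x,y]$ denotes an
interval of integers, read modulo $n$. We will repeatedly use the fact that
\begin{equation}\label{eq:shadow}
z\in A\quad\mbox{implies}\quad[z-b,z]\subset B.
\end{equation}

A {\it ladder} is a sequence of integers $0=s_0<s_1<\cdots<s_L=a$ whose
steps $w_i=s_i-s_{i-1}$ are at most $b$. We also put $w_0=b$, so that
$\sum_{i=0}^Lw_i/b=1/\eta$. For $T\subset\Z_n$, a position $z$ has
{\it $T$-type $i$} if
$$z+s_i-s_j\in T\mbox{ for all }j<i,\qquad
z+s_i-s_j\notin T\mbox{ for all }j>i.$$
A position may have several types. The next lemma says that it has at most
one on average.

\begin{lemma}\label{rotate}
For every ladder, every $a$-set $Y$, and every $(a+b)$-set $Z$, we have
$$\sum_{i=0}^L\Pr(0\mbox{ has $A$-type }i\mid Y_0=Y)\leq1,\qquad
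\sum_{i=0}^L\Pr(0\mbox{ has $B$-type }i\mid Z_0=Z)\leq1.$$
\end{lemma}

\noindent{\bf Proof:} Let $U$ be $Y$ or $Z$, and let $p=|U|$. List $U$ as
$u_1,\ldots,u_p$ and its complement as $v_1,\ldots,v_{n-p}$, in independent
random orders. Both lists have length at least $a$. For $0\leq x\leq a$,
consider the ordering
$$\pi_x=(u_{x+1},\ldots,u_p,u_1,\ldots,u_x,\
v_{x+1},\ldots,v_{n-p},v_1,\ldots,v_x).$$
It is uniform among the orderings that start with the set $U$. For $x<y$,
the set
$$(U\setminus\{u_{x+1},\ldots,u_y\})\cup\{v_{x+1},\ldots,v_y\}$$
is the interval of length $p$ at position $y-x$ of $\pi_x$. It is also the
interval of length $p$ at position $x-y$ of $\pi_y$.

Let $E_i$ be the event that $0$ has type $i$ in $\pi_{a-s_i}$. For $j<i$,
take $x=a-s_i$ and $y=a-s_j$. Then $E_i$ requires the displayed set to be
full, while $E_j$ requires it not to be full. So the events $E_i$ are
pairwise disjoint. \hfill$\square$

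\medskip
Write $a=(\ell-1)b+b_0$ with $0<b_0\leq b$, and put $\theta=b_0/b$. Thus
$\ell-1=\frac1\delta-\theta$. We use two ladders.

The {\it first ladder} is $0,b,\ldots,(\ell-1)b,a$. A pair $(z,i)$ is
{\it good} if $z\in B\setminus A$ and $z$ has $A$-type $i$ for the first
ladder.

The {\it second ladder} is used only when $k<\frac73$, that is, when
$\ell\geq4$. Let $\nu=1$ if $\theta\leq\frac12$ and $\nu=2$ otherwise, and
put $w=b_0/\nu$. Then $w$ is an integer and $2w\leq b$. The second ladder
consists of $0,b,\ldots,(\ell-1)b$ followed by $\nu$ steps of length $w$,
so $L=\ell-1+\nu$. Define a permutation $i\mapsto i'$ of $\{0,\ldots,L\}$ by
$$i'=i\mbox{ for }i\leq\ell-2,\qquad(\ell-1)'=L,\qquad
i'=i-1\mbox{ for }i\geq\ell.$$
A pair $(z,i)$ is {\it strong} if, for the second ladder,
\begin{itemize}
\item $z\notin A$ and $z$ has $A$-type $i$, and
\item the position $z'=z+w_i-b$ lies in $B$ and has $B$-type $i'$.
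\end{itemize}

For a given ordering, let $\gamma$ be the number of good pairs, averaged
over this ordering and its reverse. Define $\gamma^*$ in the same way for
strong pairs. Put
$$\rho=|B|-r|A|,\qquad\Delta=r|A|-\gamma,\qquad\Delta^*=r|A|-\gamma^*.$$

\begin{lemma}\label{circle}
For every ordering we have $\rho\geq0$ and $\delta\Delta\leq\rho/k$. If
$k<\frac73$ and $0\leq\kappa\leq1$, then also
\begin{equation}\label{eq:circle}
\delta\bigl((\kappa+\delta)\Delta+\Delta^*\bigr)\leq
\Bigl(1-\frac{\delta^2}2\Bigr)\rho.
\end{equation}
\end{lemma}

\noindent{\bf Proof:} This is clear if $A$ is empty, so assume it is not.
Put $q=a-|A|$ and $e=|B|-|A|-b$. Then $\rho=\delta q+e$. The set $Z_{z+a}$
is the complement of $Y_z$, so $|A|+|B|\leq n$. This means $e\leq2q$, and
hence
\begin{equation}\label{eq:rho}
\frac{ke}2\leq\rho\leq kq.
\end{equation}

\noindent{\bf Case 1:} $e\geq2b$. Then $\rho\geq kb$ and $|A|\leq a-b$. Both
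$\delta\Delta$ and $\delta\Delta^*$ are at most
$\delta r(a-b)=(1-\delta^2)b\leq(1-\delta^2)\rho/k$. Since
$\kappa+\delta+1\leq k$, the lemma holds.

\medskip\noindent{\bf Case 2:} $e<2b$. We first show that $A$ lies within
$a$ consecutive positions. Suppose not. Call a maximal interval of
$\Z_n\setminus A$ a {\it long gap} if it has more than $b$ positions. For
$z\in A$, the interval $[z+a,z+a+b]$ avoids $A$, so it lies in a long gap.
By our assumption, this gap does not immediately precede $z$. Rotate the
positions so that $0\in A$ follows a long gap. Then $[a,a+b]$ lies in a
second long gap, which is followed by some $z\in A$ with $a+b<z<n$. Now
$[z+a,z+a+b]=[z-a-b,z-a]\subset[1,z-1]$ lies in a third long gap. By
(\ref{eq:shadow}), each long gap contains $b$ positions of $B$. So
$e\geq2b$, a contradiction.

We may therefore assume $\{0,t\}\subset A\subset[0,t]$ with $t\leq a-1$.
Note that $[-b,-1]\subset B$ and that $[-a-b,-1]$ avoids $A$. Put
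$$\tau=a-1-t,\quad\mu=|[0,t]\setminus A|,\quad
e_1=|(B\setminus A)\cap[0,t]|,\quad e_2=|B\setminus[-b,t]|.$$
Then $q=\tau+\mu$, $e=e_1+e_2$, and $e_1\leq\mu$. In particular $\rho\geq0$.
Up to a rotation, reversing the ordering replaces $A$ by $t-A$ and $B$ by
$t-b-B$. This preserves all these parameters.

For $c\in[0,b-1]$, let $R_c\leq\ell$ be the number of initial terms of the
sequence $c,c+b,c+2b,\ldots$ in $[0,t]$ that all lie in $A$. Let $\gamma_0$
be the average of $b+\sum_cR_c$ over the two directions.

\medskip\noindent{\bf Claim 1:} We have $\gamma\geq\gamma_0$ and
$r|A|-\gamma_0\leq\frac12(\ell-1)e_1-\delta q$.

\medskip\noindent{\bf Proof of Claim 1:} The pair $(c-b,i)$ is good for
$0\leq i\leq\min\{R_c,\ell-1\}$. If $R_c=\ell$, then $c<b_0$ and
$(c-b_0,\ell)$ is also good. These are $b+\sum_cR_c$ distinct pairs, so
$\gamma\geq\gamma_0$.

Consider one of the sequences $c,c+b,\ldots$ in $[0,t]$. A {\it hole} is a
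maximal block of consecutive terms outside $A$. By (\ref{eq:shadow}) and
$t\in A$, the last term of each hole lies in $B$. So all the sequences
together have at most $e_1$ holes. If a sequence has no hole, its terms are
counted in both directions. If it has one hole, each of its terms in $A$ is
counted in one direction. A sequence with a hole has at most $\ell-1$ terms
in $A$. Hence each hole lowers the average count by at most $(\ell-1)/2$,
and $\gamma_0\geq b+|A|-\frac12(\ell-1)e_1$. The claim follows since
$r|A|-|A|-b=-\delta q$.

\medskip
Claim 1 and (\ref{eq:rho}) give $\delta\Delta\leq e/2\leq\rho/k$. For the
rest of the proof, we assume $\ell\geq4$ and use the second ladder.

\medskip\noindent{\bf Claim 2:} We have
$\gamma^*\geq\gamma_0-\tau-\frac\mu2-\frac{e_2}\delta-\theta e_1$.

\medskip\noindent{\bf Proof of Claim 2:} We list $b+\sum_cR_c$ candidates
for strong pairs:
\begin{enumerate}
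\item[(a)] $(c-b,i)$ for $0\leq i\leq\min\{R_c,\ell-2\}$;
\item[(b)] $(c-b,\ell-1)$ if $R_c\geq\ell-1$;
\item[(c)] $(c-w,\ell)$ if $R_c=\ell$ and $c<w$;
\item[(d)] $(c-2w,\ell+1)$ if $R_c=\ell$ and $c\geq w$; here $\nu=2$ and
$c<2w$.
\end{enumerate}
Every candidate $(z,i)$ has $z,z'\in[-b,-1]$. So $z'\in B$, and all the
conditions asking a position to be outside $A$ are satisfied.

The conditions asking a position to be in $A$ or in $B$ follow from the
definition of $R_c$ and from (\ref{eq:shadow}), with two exceptions. First,
a candidate (b) needs $a-b+c\in B$. This holds if $a-b+c\leq t$, because
$t\in A$ and $t<a$. So it fails for at most $\tau$ values of $c$. Second, a
candidate (d) needs $c-w\in A$. A failure corresponds to a position of
$[0,w-1]\setminus A$, and in the reverse direction to a position of
$[t-w+1,t]\setminus A$. If a candidate (d) exists in either direction, then
$t\geq(\ell-1)b\geq2w$, and these two intervals are disjoint subsets of
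$[0,t]$. So on average at most $\mu/2$ candidates fail in this way.

It remains to consider the conditions $z'+s_{i'}-s_j\notin B$ for $j>i'$.
Candidates (b) have no such condition. Every other candidate has $z'=c'-b$
with $0\leq c'<w_{i'+1}$. So the position in question is $-b-x$, where
$$s_j-x=s_{i'}+c'\in[s_{i'},s_{i'+1}-1]\quad\mbox{and}\quad1\leq x\leq s_j.$$
The numbers $x$ and $j$ determine $i'$ and $c'$, and hence the candidate.
Thus a position $-b-x\in B$ spoils no candidate if $x>a$, and otherwise it
spoils at most
$$|\{j:s_j\geq x\}|\leq\ell-\lceil x/b\rceil+\nu$$
candidates.

The $e_2$ positions of $B\setminus[-b,t]$ have the form $-b-x$ with
$1\leq x\leq a+\tau$. Reversal replaces $x$ by $\bar x=a+\tau+1-x$. If one
of $x$ and $\bar x$ exceeds $a$, the position spoils on average at most
$(\ell-1+\nu)/2\leq\ell-1\leq1/\delta$ candidates. Call the position
{\it central} otherwise. Since $x+\bar x>a$, we have
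$\lceil x/b\rceil+\lceil\bar x/b\rceil\geq\ell$. Using $\ell\geq4$ and
$\nu-1\leq2\theta$, we see that a central position spoils on average at most
$$\frac\ell2+\nu\leq(\ell-1)+(\nu-1)\leq\frac1\delta+\theta$$
candidates.

To finish, we check that at most $e_1$ positions are central. If
$-b-x\in B$ is central, then $a-x\in[0,t]$. Moreover $a-x\notin A$, because
$Y_{a-x}$ is the complement of $Z_{-b-x}$. So at most $\mu$ positions are
central, and we are done if $\mu=e_1$. If $\mu>e_1$, then by
(\ref{eq:shadow}) there is a long gap inside $[0,t]$. In that case
$e_1\geq b>e_2$, since $e<2b$. This proves Claim 2.

\medskip
Note that $\frac k2\leq\kappa+\delta+1\leq k$. The two claims give
\begin{align*}
(\kappa+\delta)\Delta+\Delta^*
&\leq\frac k2\Bigl(\frac1\delta-\theta\Bigr)e_1-\frac{k\delta q}2
+\tau+\frac\mu2+\frac{e_2}\delta+\theta e_1\\
&\leq\frac e\delta+\frac{e_1+\mu}2+\tau-\frac{k\delta q}2\\
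&\leq\frac e\delta+q-\frac{\delta\rho}2
\ =\ \frac\rho\delta-\frac{\delta\rho}2.
\end{align*}
Here we used $\frac k{2\delta}=\frac1\delta+\frac12$, then $e_1\leq\mu$ and
(\ref{eq:rho}). This is (\ref{eq:circle}). \hfill$\square$

\medskip\noindent{\bf Proof of Lemma \ref{key}:}
We have $\E\rho=nS$, so $S\geq0$. By symmetry,
$\E\gamma/n=\sum_i\Pr((0,i)\mbox{ is good})$. We show that every vertex
$Y\notin F$ satisfies
\begin{equation}\label{eq:good}
\sum_i\Pr((0,i)\mbox{ is good}\mid Y_0=Y)\leq\min\{1,h(Y)/\eta\}.
\end{equation}
The bound $1$ comes from Lemma \ref{rotate}, so assume $h=h(Y)<\eta$. If
$(0,i)$ is good, then $Y$ together with the next $w_i$ elements is full. It
suffices to show that this has probability at most $hw_i/b$.

Put $N=a+b$ and $j=N-w_i\geq a$. Consider the $j$-subsets of
$[n]\setminus Y$ whose complements in $[n]$ are full. We may assume there
are $\binom yj$ of them, with $y\geq j$. All their $a$-subsets are
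neighbors of $Y$ lying in $N(F)$. By Theorem \ref{kk},
$$\binom ya\leq h\binom Na<\binom{N-1}a.$$
So $y<N-1$, and the probability in question is
$$\frac{\binom yj}{\binom Nj}
=\frac{\binom ya}{\binom Na}\prod_{x=a}^{j-1}\frac{y-x}{N-x}
\leq h\prod_{x=a}^{j-1}\frac{N-1-x}{N-x}=\frac{hw_i}b.$$
This proves (\ref{eq:good}). Since $h=1$ on $F$, we get
$\E\min\{\delta,rh\}\geq\delta f+\delta\,\E\gamma/n$. By Lemma \ref{circle},
\begin{equation}\label{eq:D}
D\leq\delta\,\E\Delta/n\leq S/k.
\end{equation}
This is part 1.

For part 2, put $D^*=\delta\,\E\Delta^*/n$ and
$P=\E[{\bf 1}_{Y\notin F}(1-\psi(Y))]$. We have
$1-\psi=rh-\min\{\delta,rh\}$, and $\psi=0$ on $F$. Hence
$$P=r(rf+S)-(k\delta f-D)-f=rS+D.$$
Let
$$\Lambda=\sum_{i=0}^L\E\bigl[{\bf 1}_{(0,i)\text{ is strong}}\,\psi(Y_0)\bigr].$$
Condition on $Y_0$ and apply the first inequality of Lemma \ref{rotate} to
the second ladder. This shows that replacing $\psi$ by $1$ increases
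$\Lambda$ by at most $P$. Thus
\begin{equation}\label{eq:low}
\Lambda\geq\E\gamma^*/n-P.
\end{equation}

For an $(a+b)$-set $Z$, write $\bar\psi(Z)$ for $\bar\psi([n]\setminus Z)$.
This is the average of $\psi$ over the $a$-subsets of $Z$. We claim that,
for a uniformly random $Z$,
\begin{equation}\label{eq:up}
\Lambda\leq\E\bigl[{\bf 1}_{Z\text{ is full}}\min\{1,\bar\psi(Z)/\eta\}\bigr].
\end{equation}
In the $i$-th term of $\Lambda$, rotate the positions so that $z'=0$, and
condition on $Z_0=Z$. Then $Y=Y_z$ is a uniformly random $a$-subset of $Z$.
All terms vanish unless $Z$ is full. Since $i\mapsto i'$ is a permutation,
their sum is at most $1$ by the second inequality of Lemma \ref{rotate}. So
it suffices to show that the $i$-th term is at most $\bar\psi(Z)w_i/b$.

This is clear if $w_i=b$. Otherwise $i\geq\ell$, $w_i=w$, and $i'=i-1$.
Condition on $Y$ as well. The set $U$ of the $w$ elements following $Y$ is
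a uniformly random $w$-subset of the $b$-set $Z\setminus Y$. If the pair is
strong, then $z+w\in A$, so $Y\cup U$ is full. Also $z'-w\notin B$, so
$Z\setminus U$ is not full. Two sets $U$ with these two properties cannot
be disjoint. By Theorem \ref{ekr}, the pair is strong with conditional
probability at most $w/b$. This proves (\ref{eq:up}).

A random $Z$ is full with probability $rf+S$. From (\ref{eq:low}) and
(\ref{eq:up}), we get
\begin{equation}\label{eq:full}
\E\bigl[{\bf 1}_{Z\text{ is full}}(\delta-r\bar\psi(Z))^+\bigr]
\leq\delta(rf+S-\Lambda)\leq\delta S+D^*+\delta P
=k\delta S+D^*+\delta D.
\end{equation}
For the other sets $Z$, convexity gives
$$\E\bigl[{\bf 1}_{Z\text{ is not full}}(\delta-r\bar\psi(Z))^+\bigr]
\leq\E\bigl[(1-h(Y))(\delta-r\psi(Y))^+\bigr].$$
The quantity inside the last expectation is positive only if $Y\notin F$
and $\psi(Y)<\eta$. In that case $\psi=r(1-h)$ and $1-\psi>1/r$, so
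$$(1-h)\bigl(\delta-r^2(1-h)\bigr)\leq\frac{\delta^2}{4r^2}
\leq\frac{\delta^2}{4r}(1-\psi).$$
By (\ref{eq:D}) we have $P\leq2rS$. So the sets that are not full
contribute at most $\delta^2P/(4r)\leq\delta^2S/2$. Adding (\ref{eq:full}),
and then using (\ref{eq:D}) and the expectation of (\ref{eq:circle}), we
conclude that
\begin{align*}
\kappa D+\E(\delta-r\bar\psi)^+
&\leq(\kappa+\delta)D+D^*+\Bigl(k\delta+\frac{\delta^2}2\Bigr)S\\
&\leq(1+k\delta)S=r^2S.
\end{align*}
This is part 2. \hfill$\square$

\end{document}
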